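# Horton self-similar branching trees: classification, Harris path limits and growth exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovchegov and Zaliapin determined which hierarchical branching processes are self-similar under Horton pruning. We extend their theorem to all binary branching trees whose types are the Horton–Strahler orders, with arbitrary edge-length laws. The self-similar ones are given by a Lévy–Khintchine formula. For hierarchical branching processes we then give a necessary and sufficient condition for the Harris paths to have a continuous scaling limit. We construct the limit and find its exact Hölder exponent, which settles their Open Problem 2. For Tokunaga trees we also find the small-scale correlation structure of the limit. Finally, we sharpen their phase transition for the width function to exact asymptotics.

## 1. Background and results

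### 1.1 Previous results

Trees are finite, planted and binary, with positive edge lengths. The edge at the root is the *stem*. Horton pruning $\mathcal R$ removes the leaf edges and merges edges at vertices of degree two. The *order* of a tree is the number of prunings that erase it. A *branch* is a maximal path of edges of equal order. A *complete subtree* is a branch together with all its descendants.

For a law $\eta$ on nonempty trees, let $p_K$ be the probability of order $K$ and $\eta_K$ the conditional law. Following [1, Def. 12], $\eta$ is *self-similar with exponent* $\zeta>0$ if it has two properties.

- **Coordination:** for $H\ge K$, a uniform complete subtree of order $K$ in an $\eta_H$-tree has law $\eta_K$.
- **Prune invariance:** the pruned tree, conditioned to be nonempty, is distributed as the original tree with lengths multiplied by $\zeta$.

In a *hierarchical branching process* (HBP), a branch of order $K$ has exponential length of rate $\lambda_K$. It emits side branches of order $K-k\geq1$ at rate $\lambda_KT_k$. If $K\ge2$, it ends in two branches of order $K-1$.

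The main theorem of [1] (Theorem 4 there, restated in [2, Thm. 11] and [3]) says that an HBP is self-similar if and only if $p_K=p(1-p)^{K-1}$ and $\lambda_K=\gamma\zeta^{-K}$. Theorem 6 of [1] decides whether the mean width increases or decreases. The paper ends with two open problems: describe the correlations of the Harris path, and find a self-similar infinite-tree limit and describe its Harris path.

Prune-invariant single-type Galton–Watson trees are classified in [4, 5]. The fractal dimension of an HBP and the growth of its mean height are found in [3]. The existence of a limiting *metric* tree falls under the general constructions of [6, 7], and I do not claim it as new. Hölder exponents for other recursively defined excursions are studied in [8]. The Harris path limit in the Galton–Watson case is classical and Brownian. To my knowledge, Theorems 1–4 below are new.

### 1.2 Classification

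A tree of order $K$ has *type* $k\in\{1,\dots,K-1\}$ if the two subtrees above its stem have orders $K$ and $K-k$. It has type $0$ if both have order $K-1$, or if $K=1$.

Call $\eta$ **order-Markov** if, under each $\eta_K$ and given the stem length and the type, these two subtrees are independent with the laws $\eta_i$ of their orders. The joint law of stem length and type is arbitrary for each $K$. HBPs are the case in which the stem is exponential and independent of the type.

A *Bernstein function* will mean the Laplace exponent of an unkilled subordinator. Let $\Phi$ be one, and let $\nu_0,\nu_1,\dots$ be finite measures on $[0,\infty)$, with masses $T_k$ and Laplace transforms $\hat\nu_k$. Put
$$S_K=\sum_{0\le k<K}T_k,\qquad B_K=\Phi+\sum_{k\ge K}(T_k-\hat\nu_k).$$
Call $(\Phi,(\nu_k))$ *admissible* if:

1. $T_0=1$ and $\sum_k\int(1\wedge x)\,\nu_k(dx)<\infty$;
2. $\Phi=0$ when $\sum_kT_k<\infty$;
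3. either $B_1$ is unbounded or no $\nu_k$ has an atom at $0$.

**Theorem 1.** An order-Markov law is self-similar with exponent $\zeta$ if and only if $p_K=p(1-p)^{K-1}$ for some $p\in(0,1)$ and, for some admissible $(\Phi,(\nu_k))$,
$$\mathbb E_{\eta_K}\big[e^{-\theta\zeta^{-K}\mathrm{stem}};\ \text{type }k\big]=\frac{\hat\nu_k(\theta)}{S_K+B_K(\theta)},\qquad 0\le k<K,\quad\theta\ge0. \tag{1}$$
The admissible parameters are unique, and every choice of them, of $p$ and of $\zeta$ occurs.

The self-similar trees of [1] are the case $\hat\nu_k\equiv T_k$, $\Phi(\theta)=\theta/\gamma$. Setting $\theta=0$ in (1) shows that every self-similar order-Markov tree has the combinatorial shape of an HBP.

**Corollary.** Suppose that a self-similar order-Markov tree has i.i.d. edge lengths, independent of its shape, and that $T_k>0$ for some $k\ge1$. Then $T_k=(c-1)c^{k-1}$ for all $k\geq1$ and some $c>1$. The lengths have Laplace transform $1/(1+\chi)$, where $\chi\not\equiv0$ is a Bernstein function with $\chi(\zeta\theta)=c\chi(\theta)$. Every such $\chi$ occurs. If the mean length is finite, the lengths are exponential and $\zeta=c$.

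The *critical Tokunaga* coefficients $(c-1)c^{k-1}$ were derived in [1, 3] assuming exponential lengths. The corollary removes that assumption. It also gives new examples, such as $\chi(\theta)=\theta^b$ and $\zeta=c^{1/b}$ with $0<b<1$.

### 1.3 Harris paths

Now consider a self-similar HBP with arbitrary $T_k\ge0$, normalised so that $\lambda_K=\zeta^{1-K}$. Put $q=1-p$, $t_1=T_1+2$ and $t_k=T_k$ for $k\ge2$. Define
$$\tau(z)=\sum_{k\ge1}t_kz^k,\qquad U(z)=\frac1{1-\tau(z)}=\sum_{n\ge0}u_nz^n,\qquad a_n=\sum_{j=0}^nu_j\zeta^{n-j}.$$
Then $a_n$ is the mean total length of a tree of order $n+1$. Let $1/L$ and $1/R$ be the radii of convergence of $\tau$ and $U$. When $\tau(z)=1$ has a positive root, that root is $1/R$, and $R$ is the Horton exponent of [1]. The key condition is
$$a_{n+1}/a_n\to\rho<\infty. \tag{R}$$
By Lemma 1 below, (R) holds whenever $\zeta\ge L$, as is assumed in the open problems of [1]. Under (R) we have $\rho=\max(R,\zeta)$, and we set
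$$\delta=1-\tau(1/\rho)\ge0,\qquad h=\frac{\log\zeta}{\log\rho},\qquad (\Theta f)(t)=\zeta f(t/\rho).$$

Embed the tree in the plane by independent fair coin flips at the vertices. Its *Harris path* $H$ records the height along the unit-speed depth-first traversal. Let $H_n$ be this path conditioned on order $n+1$, and put
$$X_n(t)=\zeta^{-n}H_n(2a_nt).$$
Excursions are extended by zero. The distance between two excursions is their uniform distance plus the difference of their durations.

**Theorem 2.**

(a) Some deterministic rescaling of $H_n$ in time and height converges in law to an excursion that is not a.s. identically zero if and only if
$$\zeta>1,\qquad \text{(R) holds},\qquad\text{and}\qquad \Big(\delta>0\ \text{ or }\ \sum_kT_k=\infty\Big). \tag{2}$$
In that case $X_n$ converges in law to the excursion $X$ given by (8) below. If only the last condition in (2) fails, the graphs of $X_n$ still converge in law as curves up to reparametrisation.

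(b) Assume (2). Then $X$ carries nested subexcursions of generations $j=0,1,\dots$. Those of generation $j$ are, given their number, independent copies of $\Theta^{-j}X$. Erasing all those of generation greater than $j$ leaves a time change of $X_j$.

(c) Assume (2), and let $\mathbf N=\sum_{j\in\mathbb Z}pq^j\,\mathrm{Law}(\Theta^jX)$. Then $\Theta_*\mathbf N=q^{-1}\mathbf N$, and
$$q^{-n}\,\mathbb E\,F\big(\zeta^{-n}H(2a_n\,\cdot)\big)\to\mathbf N(F)$$
for every bounded continuous $F$ that vanishes on $\{\|f\|_\infty\le\varepsilon\}$ for some $\varepsilon>0$.

Part (b) is the limit form of coordination and prune invariance. Part (c) gives an analogue of Itô's excursion measure.

To state the regularity of $X$, put
$$\Psi(\theta)=\delta\theta+\sum_{k\ge1}T_k\min(1,\theta\rho^{-k}),\qquad \alpha=\liminf_{\theta\to\infty}\frac{\log\Psi(\theta)}{\log\theta}.$$

**Theorem 3.** Assume (2).

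(a) Almost surely, $X$ is $\beta$-Hölder for every $0<\beta<\min(\alpha,h)$ and for no $\beta>\min(\alpha,h)$.

(b) Let $T_k=T_1c^{k-1}$ with $T_1>0$ and $c>1$, and let $1<\zeta\le R$. Then $\rho=R$ and $\alpha=\log c/\log R$. For every $m>0$ with $m(h-\alpha)<1-\alpha$,
$$V_m(s):=\mathbb E\int_{\mathbb R}|X(t+s)-X(t)|^m\,dt=s^{mh}\big(g_m(s)+o(1)\big)\qquad(s\downarrow0),$$
where $g_m$ is continuous, strictly positive and satisfies $g_m(Rs)=g_m(s)$.

For the critical Tokunaga process with $c>1$ we have $\zeta=c$ and $R=2c$. So $\alpha=h=\log c/\log(2c)$, and every $m$ is allowed. Put $v(s)=s^{2h}g_2(s)$ and $v(0)=0$. By polarisation, the time-integrated correlation at lag $k\ge1$ between increments of step $xR^{-n}$ converges to
$$\frac{v((k+1)x)+v((k-1)x)-2v(kx)}{2v(x)}.$$
This is the correlation formula of fractional Gaussian noise, with a log-periodic factor inserted. The corresponding variance of a sum of $N$ consecutive increments is $v(Nx)/v(x)\asymp N^{2h}$. The increments are therefore long-range dependent for $c>2$ and antipersistent for $c<2$. This answers Open Problem 1 of [1] for these scaling limits. I do not treat correlations of the finite paths.

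### 1.4 The phase transition

Let $C(s)$ be the mean number of points of the HBP at height $s$. For $\zeta\ge\max(1,L)$, [1, Thm. 6] shows that $C$ decreases, is constant or increases according to the sign of $qR-\zeta$. It is also noted there that $C$ is exponential when $\zeta=1$, and a polynomial for a discrete set of values of $p$.

**Theorem 4.** Let $\zeta>1$.

(a) If $\tau(q/\zeta)<\infty$, then $C$ is finite everywhere. Otherwise $C(s)=\infty$ for all $s>0$.

(b) Assume (R) and $qL<\zeta$, and define $d$ by $\zeta^d=q\rho/\zeta$. If $d\in\{0,1,2,\dots\}$, then $C$ is a polynomial of degree $d$. Otherwise,
$$\frac{C(x\zeta^n)}{(q/\zeta)^na_n}\to G(x)\qquad\text{uniformly for }x\in[1,\zeta],$$
where $G>0$ is given by (12). The function $x^{-d}G(x)$ is invariant under $x\mapsto\zeta x$ and is not constant.

If $\zeta\ge L$ and $R\ne\zeta$, then $a_n\sim\text{const}\cdot\rho^n$. Outside the polynomial cases, $C(s)$ is then asymptotic to $s^d$ times a nonconstant log-periodic function. In particular, growth in the "explosive" phase of [1] is polynomial whenever $\zeta>1$.

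## 2. Proof of Theorem 1 and its corollary

**Reduction to a recursion.** Every order-Markov law is coordinated. Indeed, explore the tree from the root through the edges of order greater than $K$. Given this exploration, the complete subtrees of order $K$ are independent with law $\eta_K$.

Pruning lowers the order by one. So prune invariance means that $p_{K+1}=(1-p_1)p_K$ with $p_1\in(0,1)$, and that $\mathcal R\eta_{K+1}$ is $\eta_K$ dilated by $\zeta$.

Let $f_{K,k}(\theta)$ be the left side of (1). In a tree of order $K+1$, type $K$ corresponds to a side branch of order 1. Hence the pruned stem consists of a run of edges of type $K$ followed by one edge of some type $k<K$. The pruned tree has type $k$, and its two subtrees are the prunings of conditionally independent subtrees. Thus the pruned laws are again order-Markov.

An order-Markov family is determined by its laws of (stem, type). The condition on the $\eta_K$ is therefore equivalent to
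$$f_{K,k}=\frac{f_{K+1,k}}{1-f_{K+1,K}},\qquad0\le k<K. \tag{3}$$

**Sufficiency.** Take admissible parameters and put $D_K=S_K+B_K$. The function $S_K/D_K$ is the Laplace transform of a subordinator with exponent $B_K$, evaluated at an independent exponential time of rate $S_K$. So $\hat\nu_k/D_K$ is the transform of a measure of mass $T_k/S_K$, and these masses sum to 1 over $k<K$.

By condition 3, the transforms vanish at infinity, so lengths are positive. Type 0 has positive probability, so the recursively generated trees are finite. Finally, $D_{K+1}-D_K=\hat\nu_K$, which gives (3).

**Necessity.** Assume (3). The ratio $f_{K,k}/f_{K,0}$ does not depend on $K>k$. Let $T_k$ be its value at $0$, so that $f_{K,k}(0)=T_k/S_K$. Put $F_{K,k}=S_Kf_{K,k}$. Since $f_{K+1,K}\le T_K/S_{K+1}$, equation (3) gives
$$F_{K,k}\le F_{K+1,k}\le T_k.$$
Thus $F_{K,k}$ increases to a limit as $K\to\infty$. The limit lies between $F_{k+1,k}$ and $T_k$, so it is continuous at $0$. By the continuity theorem, it is the transform $\hat\nu_k$ of a measure of mass $T_k$.

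Define $D_K=\hat\nu_0/f_{K,0}$. Then $f_{K,k}=\hat\nu_k/D_K$, and (3) gives $D_{K+1}-D_K=\hat\nu_K$. Also $S_N/D_N=F_{N,0}/\hat\nu_0\to1$. Consequently
$$\sum_{k=K}^{N-1}(T_k-F_{N,k})=D_K\frac{S_N}{D_N}-S_K\ \longrightarrow\ D_K-S_K=:B_K.$$
The left side is a Bernstein function. A pointwise limit of Bernstein functions that tends to $0$ at $0$ is Bernstein [9, Ch. 3]. So $B_K$ is Bernstein.

Since $B_K-B_{K+1}=T_K-\hat\nu_K\ge0$, the $B_K$ decrease to a Bernstein function $\Phi$, and
$$B_K=\Phi+\sum_{k\ge K}(T_k-\hat\nu_k).$$
Finiteness of this sum gives condition 1. The relation $B_N/S_N\to0$ gives condition 2. Positivity of the lengths gives condition 3.

**Uniqueness.** For any admissible parameters, $B_N/S_N\to0$. Hence $\hat\nu_k=\lim_NS_Nf_{N,k}$, where $S_N=1/f_{N,0}(0)$. Then $f_{1,0}$ determines $\Phi$. ∎

**Proof of the corollary.** Write the transform of the lengths as $1/(1+\chi)$, where $\chi$ is strictly increasing. Then
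$$f_{K,k}(\theta)=\frac{T_k}{S_K\,(1+\chi(\zeta^{-K}\theta))},$$
and (3) becomes $\chi(\zeta\theta)=(S_{K+1}/S_K)\chi(\theta)$. So $S_{K+1}/S_K$ is a constant $c>1$, and $\zeta>1$. This gives the stated $T_k$.

Next, $\hat\nu_k=\lim_KS_Kf_{K,k}\equiv T_k$. Hence $\chi(\theta/\zeta)=\Phi(\theta)$ is Bernstein. Conversely, each $\chi$ in the statement is unbounded and gives admissible parameters in this way.

If the mean is finite, $\chi(\theta)/\theta$ has a finite positive limit at $0$. The scaling relation then forces $c=\zeta$ and makes $\chi(\theta)/\theta$ constant. ∎

## 3. A coupling and uniform estimates

**Lemma 1.** Condition (R) holds if $R\le\zeta$ or $R>L$, and hence if $\zeta\ge L$. If $R>L$, then $\tau(1/R)=1$ and $u_nR^{-n}$ has a finite positive limit. Under (R), $\rho=\max(R,\zeta)$.

*Proof.* For $z>0$, the series $U(z)=\sum_i\tau(z)^i$ converges exactly when $\tau(z)<1$. So $R$ is finite exactly when $L$ is. In that case $\tau(1/R)\le1$, with equality if $R>L$. Induction in $u_n=\sum_{k=1}^nt_ku_{n-k}$ gives $u_n\le R^n$.

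If $R\le\zeta$, then $\zeta^{-n}a_n$ is increasing with increments at most 1. Whether it converges or diverges, its successive ratios tend to 1.

If $R>L$, then $(t_kR^{-k})$ is a probability distribution with exponential tails, and $t_1>0$. The discrete renewal theorem [10, Ch. XIII] gives
$$u_nR^{-n}\to\Big(\sum_kkt_kR^{-k}\Big)^{-1}.$$
For $R>\zeta$ this implies $a_n\sim\text{const}\cdot R^n$.

The last claim follows from $\sum a_nz^n=U(z)/(1-\zeta z)$. ∎

We use the nested coupling of [2, 3]. Each branch $v$ has a *generation* $|v|$ and length $\zeta^{-|v|}E_v$, where the $E_v$ are independent standard exponentials. The root branch has generation 0 and length $E$.

Parametrise $v$ by $[0,E_v]$. On each of its two sides, attach branches of generation $|v|+k$ at the points of a Poisson process of rate $T_k/2$. At its tip, attach two branches of generation $|v|+1$. These are the *children* of $v$.

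The mean number of branches of generation $j$ is $u_j$. The branches of generation at most $n$ form a finite tree $\Upsilon_n$, and $\zeta^n\Upsilon_n$ is the HBP of order $n+1$. We realise $X_n$ on $\Upsilon_n$ and let $M_n$ be its duration. A superscript $v$ means that a quantity is computed in the subtree of $v$, rescaled so that $v$ is its root branch.

If $R<\infty$ and $F\ge0$ has all moments, then
$$\Big\|\max_{|v|=j}F^v\Big\|_\ell=O(y^j)\qquad\text{for all }y>1,\ 1\le\ell<\infty. \tag{4}$$
Indeed, the left side is at most $u_j^{1/\ell'}\|F\|_{\ell'}$ for every $\ell'\ge\ell$.

Put $\delta_n=\zeta^n/a_n$ and $r_{n,k}=a_{n-k}/a_n$, with $r_{n,k}=0$ for $k>n$. Then
$$\delta_n+\sum_{k\ge1}t_kr_{n,k}=1,\qquad r_{n,k}\le2^{-k},\qquad u_jr_{n,j}\le1. \tag{5}$$
The identity decomposes the mean length at the root branch. It implies $a_n\ge2a_{n-1}$, which gives the first inequality. The second holds because subtrees of the same generation have no edge in common.

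Extend the marked Poisson processes of the root branch to $[0,\infty)$, independently of $E$. For the left side ($-$) and the right side ($+$), define the subordinators
$$\sigma_n^\pm(x)=\frac{\delta_nx}2+\sum_wr_{n,|w|}M^w_{n-|w|}.$$
The sum runs over the side children on that side with position at most $x$. For $x\le E$, this is the time $X_n$ spends on that side up to position $x$. For $n\geq1$, with primes denoting the two tip subtrees,
$$M_n=\sigma_n^-(E)+\sigma_n^+(E)+r_{n,1}(M'_{n-1}+M''_{n-1}). \tag{6}$$

**Lemma 2.** Always $\mathbb EM_n=1$ and $\mathbb EM_n^2\le5$. Under (R), $M_n$ converges in mean square to some $M$, and $\limsup\delta_n\le\delta$. Moreover, $\sigma_n^\pm$ converges locally uniformly in probability to
$$\sigma^\pm(x)=\frac{\delta x}2+\sum_w\rho^{-|w|}M^w.$$

*Proof.* Let $N_k$ count the side children of generation $k$ of the root branch. Given $E$, these counts are independent Poisson variables with means $T_kE$. Put
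$$\xi_n=(1-2r_{n,1})(E-1)+\sum_{k\geq1}r_{n,k}(N_k-T_kE).$$
By (5), $\xi_n$ is centred and has variance at most 2. Iterating (6) gives
$$M_n-1=\sum_{j=0}^nr_{n,j}\sum_{|v|=j}\xi^v_{n-j}. \tag{7}$$
The terms for different $j$ are martingale differences. By (5), the $j$th has second moment at most $2u_jr_{n,j}^2\le2^{1-j}$. This proves the moment claims.

Under (R), $r_{n,k}\to\rho^{-k}$. Also $\sum_{k>J}T_kr_{n,k}^2\le2^{-J}$ uniformly in $n$. Hence $\xi_n$ converges in mean square. So does each term of (7), and by the geometric bound so does the sum. Fatou's lemma in (5) gives $\limsup\delta_n\le\delta$.

Next,
$$\mathbb E\sigma_n^\pm(x)=\tfrac12(1-2r_{n,1})x\ \to\ \tfrac12(1-2/\rho)x=\mathbb E\sigma^\pm(x).$$
The centred difference $\sigma^\pm_n-\sigma^\pm$ is a martingale in $x$, with variance
$$\frac x2\sum_{k\geq1}T_k\,\mathbb E\big(r_{n,k}M_{n-k}-\rho^{-k}M\big)^2.$$
Each term tends to zero, and the tail over $k>J$ is $O(2^{-J})$ uniformly in $n$. Doob's inequality finishes the proof. ∎

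## 4. Proof of Theorem 2

### 4.1 Convergence

Assume $\zeta>1$ and (R).

**A common parametrisation.** Collapsing the visits to branches of generation $j+1$ defines a continuous nondecreasing surjection $\pi_j:[0,M_{j+1}]\to[0,M_j]$. It sends the traversal of $\Upsilon_{j+1}$ to that of $\Upsilon_j$.

The inverse limit $\{(s_j):\pi_j(s_{j+1})=s_j\}$ is compact, connected and totally ordered coordinatewise. The map $s\mapsto\sum_j2^{-j-1}s_j/M_j$ therefore identifies it homeomorphically with $[0,1]$. Put $A_j(s)=s_j$ and $Z_j=X_j\circ A_j$. Then $(A_j,Z_j)$ parametrises the graph of $X_j$.

**Heights.** We have
$$0\le Z_j-Z_{j-1}\le\zeta^{-j}\max_{|v|=j}E_v.$$
By (4), $Z_j$ increases a.s. uniformly to a continuous function $Z$, and $\|Z\|_\infty$ has all moments.

**Times.** Fix $j<n$. A fibre of $A_j$ covers the visits to at most two subtrees of generation greater than $j$. So the oscillation of $A_n$ on every fibre is at most
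$$2\max_{j<|w|\le n}r_{n,|w|}M^w_{n-|w|}.$$
The second moment of this bound is at most $20\sum_{i>j}u_ir_{n,i}^2\le20\cdot2^{-j}$.

At the left endpoint of a fibre, $A_n$ is the arrival time at some position $x$ on one side of a branch $v$ with $|v|\le j$. Measured from the starting time of $v$, this time is
$$r_{n,|v|}\,\sigma^{v,-}_{n-|v|}(x-)\qquad\text{or}\qquad r_{n,|v|}\big(M^v_{n-|v|}-\sigma^{v,+}_{n-|v|}(x)\big).$$
The starting time of $v$ is a finite sum of such terms for its ancestors and of durations of tip subtrees. There are finitely many $v$ with $|v|\le j$, and the positions do not depend on $n$. By Lemma 2, $A_n$ converges in probability, uniformly over the left endpoints of the fibres of $A_j$.

Letting $j\to\infty$, we see that $(A_n)$ is Cauchy in probability in the uniform norm. Its limit $A$ is continuous and nondecreasing, with $A(0)=0$ and $A(1)=M$. This proves convergence of the graphs to the curve $(A,Z)$.

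**Inversion.** Suppose also that $\delta>0$ or $\sum T_k=\infty$. Each $\sigma^{v,\pm}$ then has positive drift or infinite Lévy measure, so it is strictly increasing. If $s<s'$, then $s_j<s_j'$ for some $j$. Between these parameters the traversal covers a nondegenerate segment on one side of some branch. Hence $A(s)<A(s')$.

Define $X=Z\circ A^{-1}$ on $[0,M]$, and let $\omega$ be its modulus of continuity. Then
$$\|X_n-X\|_\infty\le\|Z_n-Z\|_\infty+\omega(\|A_n-A\|_\infty)\to0$$
in probability. Since $M_n\to M$, this proves sufficiency in (a).

**Description of the limit.** Let $\ell^\pm$ be the continuous inverses of $\sigma^\pm$, extended by zero to negative times. Put
$$Y(t)=\min\{E,\ \ell^-(t),\ \ell^+(M-t)\}.$$
If $s_v$ is the limiting starting time of $v$, then $Z=Z_0+\sum_{j\geq1}(Z_j-Z_{j-1})$ becomes
$$X(t)=\sum_v\zeta^{-|v|}\,Y^v\big(\rho^{|v|}(t-s_v)\big). \tag{8}$$
The terms from $v$ and its descendants form a translate of $\Theta^{-|v|}X^v$. The terms with $|v|\le j$ sum to $X_j\circ A_j\circ A^{-1}$. Together with the branching property, this proves (b).

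**Proof of (c).** The scaling identity follows by shifting $j$. Conditioning on the order gives
$$q^{-n}\mathbb EF\big(\zeta^{-n}H(2a_n\cdot)\big)=\sum_{j\ge-n}pq^j\,\mathbb EF\Big(\zeta^jX_{n+j}\big(\tfrac{a_n}{a_{n+j}}\,\cdot\big)\Big).$$
Each term converges to $pq^j\,\mathbb EF(\Theta^jX)$. It is bounded in absolute value by
$$q^j\|F\|_\infty\,\mathbb P(\|Z\|_\infty>\varepsilon\zeta^{-j}).$$
This is summable over $j\in\mathbb Z$, because $\|Z\|_\infty$ has all moments. Dominated convergence proves (c).

### 4.2 Necessity

Suppose that $X_n(c_n\cdot)/b_n$ converges in law to an excursion that is not a.s. zero. Then $M_n/c_n$ converges in law, and its limit is not a.s. zero.

By Lemma 2 and the Paley–Zygmund inequality, $\mathbb P(M_n>1/2)\ge1/20$. Tightness therefore forces $1/c_n$ to be bounded. By uniform integrability, $1/c_n=\mathbb E[M_n/c_n]$ converges to a positive limit. So we may take $c_n=1$, and $M_n$ converges in law to a variable $M$ of mean 1.

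**Step 1: $r_{n,1}$ converges.** Put $\psi(\theta)=-\log\mathbb Ee^{-\theta M}$. Jensen's inequality, conditionally on $E$, gives
$$\mathbb Ee^{-\theta(\sigma_n^-(E)+\sigma_n^+(E))}\ge\frac1{1+\theta}.$$
By (6), every subsequential limit $r\in[0,1/2]$ of $r_{n,1}$ therefore satisfies
$$0\le\psi(\theta)-2\psi(r\theta)\le\log(1+\theta)\qquad(\theta\ge0).$$
If $r=0$, this gives $\log\psi(\theta)/\log\theta\to0$ as $\theta\to\infty$. If $r>0$, iteration gives
$$\psi(1)\le2^{-j}\psi(r^{-j})\le\psi(1)+\sum_{i\ge1}2^{-i}\log(1+r^{-i})<\infty.$$
Since $\psi$ is increasing and $\psi(1)>0$, it follows that
$$\frac{\log\psi(\theta)}{\log\theta}\to\frac{\log2}{\log(1/r)}.$$
Thus the law of $M$ determines $r$, and $r_{n,1}\to r$.

The remaining steps use the following consequence of tightness.

(E) For every $\varepsilon>0$ there is $y>0$ such that, for every $n$, the probability that $X_n$ oscillates by more than $\varepsilon b_n$ on some interval of length $y$ is less than $\varepsilon$.

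**Step 2: $r>0$.** Suppose $r=0$. The expected sum of the squared durations of the subtrees attached to the root branch is at most
$$5\sum_kt_kr_{n,k}^2\le5r_{n,1}\to0.$$
By (E), their maximal height is $o(b_n)$ in probability. Each tip subtree contains a fixed branch of positive length, so $b_n\to\infty$. Then $\|X_n\|_\infty\le E+o(b_n)=o(b_n)$ in probability, a contradiction. Hence (R) holds.

**Step 3: $\zeta>1$.** Choose $\varepsilon$ such that $\mathbb P(\|X_n\|_\infty>2\varepsilon b_n)>2\varepsilon$ for large $n$. Take $y$ from (E), and fix $j\geq1$ with $2^{-j}<\varepsilon y$.

The subtree reached by taking the first tip child $j$ times has mean duration $r_{n,j}\le2^{-j}$. Markov's inequality and (E) give
$$\mathbb P\big(\zeta^{-j}\|X_{n-j}\|_\infty>\varepsilon b_n\big)<2\varepsilon.$$
Therefore $\zeta^jb_n>2b_{n-j}$ for large $n$. So $\zeta^nb_n$ grows at least exponentially.

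If $\zeta\le1$, however, then $\zeta^n\|X_n\|_\infty\le(n+1)\max_{|v|\le n}E_v$. The maximum exceeds $n^2$ with probability at most $e^{-n^2}\sum_{i\le n}u_i$, which tends to zero because $R<\infty$. Then $X_n/b_n\to0$, a contradiction.

**Step 4: the last condition.** By §4.1, $\|X_n\|_\infty$ now has a finite limit, so $b_n$ is bounded. Suppose $\delta=0$ and $\sum T_k<\infty$. The root branch then has an initial segment, of length $E_*>0$, without children of any generation. So $X_n$ rises by $E_*$ in time $\delta_nE_*/2$. This time tends to zero by Lemma 2, contradicting (E). ∎

## 5. Proof of Theorem 3

### 5.1 The Hölder exponent

Write $[f]_\beta$ for the Hölder seminorm and $\sigma$ for either of $\sigma^\pm$. Since $\mathbb EM=1$, we have $1-\mathbb Ee^{-yM}\asymp\min(1,y)$. The Laplace exponent of $\sigma$ is therefore comparable to $\Psi$.

Let $0<\beta<\beta'<\alpha$. For some $c_0>0$ and all $y\le1$,
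$$\mathbb P(\sigma(x)\le y)\le e\,\mathbb Ee^{-\sigma(x)/y}\le\exp(1-c_0xy^{-\beta'}).$$
So $x/\sigma(x)^{\beta'}$ has exponential tails, uniformly in $x\le1$. Hence, for every $\ell\geq1$ and $x\le1$,
$$\mathbb E\big(x/\sigma(x)^\beta\big)^\ell=O\big(x^{\ell(1-\beta/\beta')}\big).$$

Every open interval $(x,x')\subset[0,E]$ contains a closed dyadic interval $J$ with $|J|\le1$ and $x'-x\le4(1+E)|J|$. Write $\sigma(J)$ for the increment of $\sigma$ over $J$. Then
$$[Y]_\beta\le4(1+E)\max_\pm\ \sup_{J}\frac{|J|}{\sigma^\pm(J)^\beta},$$
where $J$ ranges over dyadic subintervals of $[0,E]$ of length at most 1. Given $E$, the $\ell$th moment of the supremum is at most a constant times
$$E\sum_{i\ge0}2^i\,2^{-i\ell(1-\beta/\beta')}.$$
This is finite for large $\ell$, so $[Y]_\beta$ has all moments.

Terms of the same generation in (8) have supports with disjoint interiors. Therefore
$$[X]_\beta\le2\sum_j(\rho^\beta/\zeta)^j\max_{|v|=j}[Y^v]_\beta.$$
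By (4),
$$[X]_\beta\ \text{ has all moments whenever }\ 0<\beta<\min(\alpha,h). \tag{9}$$

Now let $\beta>h$, and let $v$ be the branch reached by taking the first tip child $j$ times. Then
$$[X]_\beta\ge(\rho^\beta/\zeta)^j\,E_v/(M^v)^\beta.$$
The last ratio is positive and its law does not depend on $j$. So $[X]_\beta=\infty$ a.s.

Finally, let $\beta>\beta'>\alpha$. Choose $\theta_i\to\infty$ with $\Psi(\theta_i)=o(\theta_i^{\beta'})$, and put $x_i=\theta_i^{-\beta'}$. Then $\mathbb Ee^{-\theta_i\sigma^-(x_i)}\to1$. With probability tending to 1, we therefore have $\sigma^-(x_i)\le1/\theta_i$ and $x_i<E$. On this event $X(\sigma^-(x_i))=x_i$, so $[X]_\beta\ge\theta_i^{\beta-\beta'}$. Again $[X]_\beta=\infty$ a.s. This proves (a).

### 5.2 Increments

Here $\tau(z)\to\infty$ as $z\uparrow1/c$, so $R>c=L$. By Lemma 1, $\rho=R$ and $\delta=0$. Summing geometric series gives $\Psi(R^n)\asymp c^n$. Thus $\Psi(\theta)\asymp\theta^\alpha$ for $\theta\ge1$, with $\alpha=\log c/\log R<1$.

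The function $V=V_m$ is bounded by $2\mathbb E[M\|X\|_\infty^m]<\infty$. It is continuous by dominated convergence.

The children $w$ of the root branch occupy time intervals $I_w$. Since $\delta=0$, these fill $[0,M]$ up to a null set. Let $X_w$ be the subexcursion on $I_w$, measured from its base and extended by zero. Compare
$$\int|X(t+s)-X(t)|^m\,dt\qquad\text{with}\qquad\sum_w\int|X_w(t+s)-X_w(t)|^m\,dt.$$
The contributions agree when $t$ and $t+s$ lie in the same $I_w$. The remaining contribution to either expression is at most $2\omega(s)^m\Lambda_s$, where
$$\Lambda_s=s+\sum_w\min(s,|I_w|).$$

The two tip children contribute at most $2s$ to $\Lambda_s$. Given $E$, the side children contribute a compound Poisson variable. Its mean is at most $Es\Psi(1/s)$ and its variance is at most $Es^2\Psi(1/s)$. Hence $\|\Lambda_s\|_2=O(s^{1-\alpha})$ for $s\le1$.

By the hypothesis on $m$, we can choose $0<\beta<\min(\alpha,h)$ such that
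$$\varepsilon:=m\beta+1-\alpha-mh>0.$$
Scaling, (9) and the Cauchy–Schwarz inequality give
$$V(s)=\sum_{k\geq1}t_kR^{-k}\zeta^{-mk}V(R^ks)+O(s^{mh+\varepsilon}),\qquad s\le1. \tag{10}$$

For $x\in[1/R,1]$, put $v_n(x)=(xR^{-n})^{-mh}V(xR^{-n})$. Since $R^h=\zeta$, equation (10) becomes
$$v_n=\sum_{k=1}^nt_kR^{-k}v_{n-k}+z_n,\qquad \sup_x|z_n(x)|=O\big(R^{-\varepsilon n}+(c/R)^n\big).$$
Its solution is $v_n=\sum_{j\le n}u_{n-j}R^{-(n-j)}z_j$. By Lemma 1, $v_n$ converges uniformly. The limit $g_m$ is continuous. Since $v_n(1/R)=v_{n+1}(1)$, it extends continuously by $g_m(Rx)=g_m(x)$.

It remains to prove positivity. Put
$$V^\circ(x)=\mathbb E\int_0^{(M-x)_+}|X(t+x)-X(t)|^m\,dt.$$
If the integral vanishes, then $\|X\|_\infty\le\omega(x)$. So $V^\circ(x)>0$ for all small $x$. Counting only increments inside subexcursions of generation $n$ gives
$$V(xR^{-n})\ge u_nR^{-n}\zeta^{-mn}V^\circ(x).$$
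Hence $g_m(x)>0$ for all small $x$, and by periodicity for all $x$. ∎

## 6. Proof of Theorem 4

**Finiteness.** In a tree of order $n+1$, the root branch survives to height $s$ with probability at least $e^{-s}$. It emits branches of order 1 at rate $\zeta^{-n}T_n$. Each one born below height $s$ reaches that height with probability at least $e^{-s}$. So
$$C(s)\ge pse^{-2s}\sum_{n\ge1}T_n(q/\zeta)^n,$$
which is infinite if $\tau(q/\zeta)=\infty$.

Now assume $\tau(q/\zeta)<\infty$. We use the series computation of [1]. Let $x_n(s)$ be the mean number of branches of order $n+1$ at height $s$. For each fixed initial order, these means solve the finite system $x'=Qx$, where
$$(Qx)_n=-\zeta^{-n}x_n+\sum_{k\geq1}t_k\zeta^{-n-k}x_{n+k}.$$
For $\mathbf v_z=(z^n)_{n\ge0}$ with $0<z\le q$,
$$Q\mathbf v_z=(\tau(z/\zeta)-1)\mathbf v_{z/\zeta},\qquad|Q|\mathbf v_z=(\tau(z/\zeta)+1)\mathbf v_{z/\zeta},$$
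where $|Q|$ is the entrywise absolute value. The second identity shows that the exponential series remains absolutely convergent when summed over all orders and initial orders. Therefore
$$C(s)=p\sum_{m\ge0}\frac{(-s)^m}{m!}\,\frac{\prod_{i=1}^m\big(1-\tau(q\zeta^{-i})\big)}{1-q\zeta^{-m}}<\infty. \tag{11}$$
This proves (a).

**The polynomial cases.** Assume the hypotheses of (b). If the $i$th factor in (11) vanishes, then $R=\zeta^i/q>\zeta$. This gives $\rho=R$ and $d=i-1$.

Conversely, let $d$ be a nonnegative integer. Then $\rho=\zeta^{d+1}/q>\max(\zeta,L)$. So $\rho=R>L$, and factor $d+1$ vanishes by Lemma 1. No other factor does, so $C$ is a polynomial of degree $d$.

**Resummation.** Suppose $d\notin\{0,1,\dots\}$. Define
$$P=\prod_{i\ge1}\big(1-\tau(q\zeta^{-i})\big)\ne0,\qquad W(z)=\frac1{1-z}\prod_{i\ge1}U(z\zeta^{-i})=\sum_{n\geq0}w_nz^n.$$
The products converge because $\tau(z)=O(z)$ near $0$. The coefficients $w_n$ are positive, and the series converges for $|z|<\zeta/\rho$.

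Let $m_0$ be the least nonnegative integer greater than $d$, and put
$$e_d(x)=\sum_{m\ge m_0}\frac{(-x)^m}{m!}.$$
For $m\ge m_0$ we have $q\zeta^{-m}<\zeta/\rho$, and the last fraction in (11) equals $P\,W(q\zeta^{-m})$. By Fubini's theorem,
$$C(s)=\Pi(s)+pP\sum_{n\ge0}q^nw_n\,e_d(s\zeta^{-n}).$$
Here $\Pi$ is a polynomial of degree less than $d$, and $\Pi=0$ if $d<0$.

**Asymptotics.** We use Schur's lemma [11, Thm. VI.12]. It says that if $b_{n-1}/b_n\to z_0$, and $F$ is a power series with radius of convergence greater than $z_0$ and $F(z_0)\ne0$, then the $n$th coefficient of $F(z)\sum b_jz^j$ is asymptotic to $F(z_0)b_n$.

Apply it to $U(z/\zeta)/(1-z)=\sum\zeta^{-n}a_nz^n$, with $z_0=\zeta/\rho$. The remaining factor $\prod_{i\ge2}U(z\zeta^{-i})$ is analytic for $|z|<\zeta^2/R$, and $\zeta^2/R>z_0$. We obtain
$$w_n\sim\kappa\,\zeta^{-n}a_n,\qquad\kappa=\prod_{i\ge1}U(\zeta^{-i}/\rho).$$

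Put $y_n=q^nw_n$. Then $y_{n+1}/y_n\to\zeta^d$. So for every $\varepsilon>0$,
$$y_{n+j}/y_n=O(\zeta^{dj+\varepsilon|j|})\qquad\text{uniformly in }n\ge0,\ j\ge-n.$$
If $d<0$, then $e_d(x)=e^{-x}$. If $d>0$, then $|e_d(x)|=O(\min(x^{m_0},x^{m_0-1}))$ and $m_0-1<d<m_0$. In both cases, dominated convergence applies to $\sum_j(y_{n+j}/y_n)e_d(x\zeta^{-j})$, uniformly for $x\in[1,\zeta]$. The polynomial $\Pi$ is negligible because $y_n=\zeta^{dn+o(n)}$. The asserted limit follows, with
$$G(x)=p\kappa P\sum_{j\in\mathbb Z}\zeta^{dj}\,e_d(x\zeta^{-j}). \tag{12}$$
Shifting $j$ gives $G(\zeta x)=\zeta^dG(x)$.

**Positivity.** By Taylor's formula, $e_d$ has sign $(-1)^{m_0}$ on $(0,\infty)$. The $i$th factor of $P$ is negative exactly when $q\zeta^{-i}>1/R$. If $d<0$, this never happens. If $d>0$, then $\rho=R$, and it happens exactly for $1\le i\le m_0$. So $P$ also has sign $(-1)^{m_0}$, and $G>0$.

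**Oscillation.** Let $y=2\pi/\log\zeta$. Unfolding (12) and using the Euler–Cauchy–Saalschütz integral for the Gamma function gives
$$\int_1^\zeta x^{-d-iy}G(x)\frac{dx}x=p\kappa P\int_0^\infty x^{-d-iy-1}e_d(x)\,dx=p\kappa P\,\Gamma(-d-iy)\ne0.$$
The left side would vanish if $x^{-d}G(x)$ were constant. ∎
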